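\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{assumption}{Assumption}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thmD}{Theorem D}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{technical}{Technical aspects of the proofs}

\numberwithin{equation}{section}

\newcommand{\Lap}{\Delta}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Cub}{\mathcal{C}}
\newcommand{\bA}{\mathbf{A}}
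\newcommand{\bB}{\mathbf{B}}
\newcommand{\oA}{\bar{\mathbf{A}}}
\newcommand{\oB}{\bar{\mathbf{B}}}
\newcommand{\oE}{\bar{E}}
\newcommand{\oF}{\bar{F}}
\newcommand{\oG}{\bar{G}}

\begin{document}

\title{Nonnegatively curved metrics near a Riemannian product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study metrics of nonnegative sectional curvature near the product of two closed Riemannian manifolds with vanishing first Betti number, in all dimensions and with arbitrary isometry groups. We prove: (A) the failure of such a metric to be a product twisted by a torus action is controlled by an explicit cubic form on the Killing fields of the factors, (B) if the Killing fields of one factor commute, then every such metric is a twisted product of this kind. Consequently, a product is not a smooth limit of positively curved metrics unless both factors have nonabelian isometry algebras. For positively curved factors, the hypothesis in (B) is also necessary.
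\end{abstract}

\maketitle

\section{Introduction}
The product $g_0=g_M+g_N$ of two positively curved metrics has nonnegative sectional curvature, and its flat planes are the mixed ones. The attempt to remove these planes by a small perturbation is the oldest approach to Hopf's problem on products. Berger showed that this is impossible to first order \cite{Ber}. Bourguignon, Deschamps and Sentenac excluded real analytic deformations to positive curvature when the factors have no Killing fields \cite[Thm. 7.8]{BDS}. In the presence of Killing fields, on the other hand, Cheeger's construction gives nonnegatively curved deformations that are not products \cite{Ch,Bo,Zi}.\\

Starting from such a deformation, Brendle and Hung recently found a metric of positive curvature on $S^2\times S^2$ \cite{BH}. Burago and Qiu then asked which product metrics can be approximated by positively curved ones \cite{BQ}. They proved that the product of two unit two-spheres can. They also proved that, if neither of the two spheres has a Killing field, every $C^{12}$-nearby metric of nonnegative curvature is a product. This leads to two local problems for a general product $g_0$:
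\begin{enumerate}[i.]
\item\emph{(Approximation)} Is $g_0$ a limit of positively curved metrics?
\item\emph{(Classification)} What are the nonnegatively curved metrics near $g_0$?
\end{enumerate}

We solve both problems, in all dimensions, whenever the Killing fields of \emph{one} factor commute (Theorem B, Corollary C). The other factor may have any isometry group. For positively curved factors, this is exactly the range in which our classification holds (Theorem D). These results come from an inequality that requires no hypothesis on the symmetries (Theorem A).

\begin{assumption}
Throughout, $(M^m,g_M)$ and $(N^n,g_N)$ are closed, connected Riemannian manifolds of positive dimension with $b_1(M)=b_1(N)=0$. We write $g_0=g_M+g_N$, and $\kk_M,\kk_N$ for the Lie algebras of Killing fields.
\end{assumption}

By Myers' theorem, the condition on $b_1$ is no restriction in the first problem. The metrics that answer the second problem are best described by their inverses, which we call cometrics.

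\begin{definition}
A metric on $M\times N$ is \emph{toral} if its cometric has the form
\begin{equation}\label{toral}
g_1^{-1}+g_2^{-1}+\sum_s(K_s\otimes L_s+L_s\otimes K_s),
\end{equation}
where the $K_s$ are commuting Killing fields of a metric $g_1$ on $M$, and the $L_s$ are commuting Killing fields of a metric $g_2$ on $N$.
\end{definition}

Products and their Cheeger deformations by torus actions are toral. Quotients of the same kind appear in the classification of nonnegatively curved metrics on $S^2\times\mathbb{R}^2$ by Gromoll and Tapp \cite{GT}. A toral metric has a family of flat planes parametrized by $\mathbb{RP}^{m-1}\times\mathbb{RP}^{n-1}$ at every point (Lemma \ref{modellemma}).\\

To measure how far a metric is from being toral, we use a normal form. Fix bases $\{K_i\}$ of $\kk_M$ and $\{L_j\}$ of $\kk_N$. By Proposition \ref{slice}, every metric $g$ near $g_0$ has a preferred pullback, whose cometric we decompose as
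\begin{equation}\label{normalform}
\gamma=g_1^{-1}+g_2^{-1}+\sum_{i,j}a_{ij}(K_i\otimes L_j+L_j\otimes K_i)+r.
\end{equation}
Here $g_1$ and $g_2$ are metrics on $M$ and $N$, and the $a_{ij}$ are constants. The remainder $r$ is $L^2$-orthogonal to all tensors pulled back from a factor and to $\kk_M\otimes\kk_N$. Put $K^j=\sum_ia_{ij}K_i$ and $L^i=\sum_ja_{ij}L_j$. The \emph{defect} of $g$ is
\begin{multline}\label{defect}
\delta(g)=\norm{r}_{H^1}+\sum_j\norm{\Lie_{K^j}g_1}_{L^2}+\sum_i\norm{\Lie_{L^i}g_2}_{L^2}\\
+\sum_{j,j'}\norm{[K^j,K^{j'}]}_{L^2}+\sum_{i,i'}\norm{[L^i,L^{i'}]}_{L^2}.
\end{multline}
If $\delta(g)=0$, then $g$ is isometric to a toral metric. Indeed, the tensor $a=\sum a_{ij}K_i\otimes L_j$ lies in $\mathrm{span}\{K^j\}\otimes\mathrm{span}\{L^i\}$. Finally, we set
\begin{equation}\label{cubic}
\cc(g)=\sum_{s,t,p}\big\langle[K_s,K_t],K_p\big\rangle_{L^2(g_1)}\big\langle[L^p,L^s],L^t\big\rangle_{L^2(g_2)}.
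\end{equation}
This is a cubic form in $a$. When $g_1=g_M$ and $g_2=g_N$, it is the pairing, by means of $a$, of the Cartan three-forms of $\kk_M$ and $\kk_N$.

\begin{thmA}[Cubic inequality]
There are a $C^\infty$-neighborhood\, $\mathcal{U}$ of $g_0$ and a constant $C<\infty$ such that every $g\in\mathcal{U}$ with $\sec_g\geq0$ satisfies
\begin{equation}\label{mainineq}
\delta(g)^2+\min\sec_g\leq C\,\cc(g).
\end{equation}
\end{thmA}

Thus a nonnegatively curved metric near $g_0$ is either toral, or it couples noncommuting Killing fields of $M$ to noncommuting Killing fields of $N$, with a definite sign. In both cases $\norm{r}_{H^1}\leq C|a|^{3/2}$. So, up to an error of higher order, the metric differs from a product by an element of the finite-dimensional space $\kk_M\otimes\kk_N$.\\

The form $\cc$ vanishes as soon as one of the two Lie algebras is abelian. This gives our main application.

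\begin{thmB}[Local classification]
If $\kk_M$ or $\kk_N$ is abelian, then every $g\in\mathcal{U}$ with $\sec_g\geq0$ is isometric to a toral metric.
\end{thmB}

For example, $M$ can be an ellipsoid $\{\sum c_j|z_j|^2=1\}\subset\mathbb{C}^p$, $p\geq2$, with distinct $c_j>0$, while $N$ is a round sphere, a projective space or a compact semisimple Lie group.

\begin{corC}[Obstruction to positive curvature]
If $g_0$ is a $C^\infty$-limit of positively curved metrics, then both $\kk_M$ and $\kk_N$ are nonabelian. For arbitrary $\kk_M$ and $\kk_N$, there are $k$ and $C$ such that
\begin{equation}
\min\sec_g\leq C\norm{g-g_0}_{C^k}^3\qquad\text{for all }g\in\mathcal{U}.
\end{equation}
\end{corC}

The hypothesis of Theorem B is optimal in the following sense.

\begin{thmD}[Sharpness]
Suppose that $g_M$ and $g_N$ have positive sectional curvature. Then every $g$ near $g_0$ with $\delta(g)=0$ has $\sec_g\geq0$. Moreover, all nonnegatively curved metrics in some $C^\infty$-neighborhood of $g_0$ are isometric to toral metrics if and only if $\kk_M$ or $\kk_N$ is abelian.
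\end{thmD}

\begin{remark}
We do not decide whether a product of two positively curved manifolds with nonabelian isometry algebras is always a limit of positively curved metrics. By \cite{BQ}, this does happen for two unit two-spheres.
\end{remark}

\begin{remark}
The set $\mathcal{U}$ contains a $C^k$-neighborhood for some $k$, but we do not track $k$. The diffeomorphism leading to (\ref{normalform}), and hence the metrics $g_1$ and $g_2$, are of class $C^l$ for any prescribed $l\geq3$ if $\mathcal{U}$ is small enough.
\end{remark}

\begin{technical}
We integrate the curvature over the planes spanned by the gradients of a function on $M$ and a function on $N$. The aim is to show that this integral is at most $\cc-c\delta^2$. To this end we fix a slice, find a negative quadratic form transverse to the model metrics, and absorb errors of the type $\norm{h}_{C^k}\norm{h}_{H^1}^2$. This scheme is familiar from scalar curvature rigidity, see \cite{FM} and \cite[Thm. A]{Ha}. Killing fields cause two additional difficulties.

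First, the toral metrics do not form a manifold, since a small change of $g_M$ can destroy its symmetries. The defect can be smaller than any power of $|a|$, so an expansion to finite order at $g_0$ is not sufficient. We use an exact curvature identity instead (Proposition \ref{identity}). It is related to the cometric curvature formula in \cite{MMM}, and its integrated form is an analogue of Walczak's formula \cite{Wa} for foliations that are not orthogonal.

Second, the quadratic form is negative only after the diagonal blocks of $r$ have been shown to be small. Nonnegative curvature forces $r$ to solve a linear equation approximately, but the operators in this equation are degenerate, and inverting them loses derivatives. Proposition \ref{diagonal} overcomes this loss.
\end{technical}

Section \ref{secmixed} contains the curvature identity, and Section \ref{secnormal} the normal form. We expand the total mixed curvature in Section \ref{sectotal} and estimate the diagonal blocks in Section \ref{secdiag}. The results A, B, C and D are proved in Section \ref{secproofs}. An estimate for connection Laplacians is deferred to Appendix \ref{app}.

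\section{The curvature of mixed planes}\label{secmixed}

We write points of $T^*(M\times N)=T^*M\times T^*N$ as $(x,\alpha,y,\beta)$. For a function $f$ on this space, let
\begin{equation}
H^M_f=\sum_i\left(\partial_{\alpha_i}f\,\partial_{x^i}-\partial_{x^i}f\,\partial_{\alpha_i}\right),\qquad\{f,f'\}_M=H^M_ff',
\end{equation}
and define $H^N_f$ and $\{\,,\}_N$ in the same way. These vector fields preserve the Liouville measure. We also need the trilinear expression
\begin{equation}
\Cub(f_1,f_2,f_3)=\sum_{p,q}(H^M_{f_1})^p\,(H^N_{f_2})^q\,\partial_p\partial_qf_3,
\end{equation}
where $p$ runs over the coordinates of $T^*M$ and $q$ over those of $T^*N$. It does not depend on the choice of these coordinates.

Let $g$ be any metric on $M\times N$, with cometric $\gamma$. Set
\begin{equation}
E=\tfrac12\gamma(\alpha,\alpha),\qquad F=\gamma(\alpha,\beta),\qquad G=\tfrac12\gamma(\beta,\beta),
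\end{equation}
and consider the vector fields
\begin{equation}
\bA=\bA^M+\bA^N=H^M_E+H^N_F,\qquad\bB=\bB^M+\bB^N=H^M_F+H^N_G.
\end{equation}
They project to the tangent vectors $A=\gamma\alpha$ and $B=\gamma\beta$ of $M\times N$. Let $W$ be the projection of $[\bA,\bB]$, and define the covectors $e=d_yE$ and $h=d_xG$. The \emph{mixed curvature} is the function
\begin{equation}
\kappa=g(R(A,B)B,A).
\end{equation}
It is quadratic in $\alpha$ and in $\beta$, and it is nonnegative if $\sec_g\geq0$.

\begin{proposition}[Curvature identity]\label{identity}
For every metric on $M\times N$,
\begin{multline}\label{kappa}
\kappa=\bA\bA^MG+\bA^N\bA G+\bB\bB E-\tfrac34|W|_g^2-\Cub(F,F,F)\\
-\gamma(e,h)-h(\bA^N\partial_\alpha E).
\end{multline}
\end{proposition}

\begin{proof}
Let $D$ be the pullback of the Levi-Civita connection $\nabla$ to the cotangent bundle. In product coordinates, regard $\alpha$ and $\beta$ as one-forms with constant coefficients. If a vector $Z$ has base component $z$ and fibre components $(\dot\alpha,\dot\beta)$, then $D_Z\alpha=\nabla_z\alpha+\dot\alpha$ and $D_Z\beta=\nabla_z\beta+\dot\beta$. As $\alpha$ and $\beta$ are closed, $\nabla\alpha$ and $\nabla\beta$ are symmetric. Hence
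\[
\nabla_A\alpha=dE,\qquad\nabla_B\beta=dG,\qquad\nabla_A\beta+\nabla_B\alpha=dF,
\]
where $d=d_x+d_y$. The fibre components of $\bA$ are $(-d_xE,-d_yF)$, and those of $\bB$ are $(-d_xF,-d_yG)$. Since $\nabla$ is torsion free, $D_{\bA}B-D_{\bB}A=W$. Therefore
\begin{equation}\label{Dids}
D_{\bA}A=\gamma e,\qquad D_{\bB}B=\gamma h,\qquad D_{\bA}B=-D_{\bB}A=\tfrac12W.
\end{equation}
For any $Z$, with component $Z^N$ along $T^*N$, we obtain
\begin{equation}\label{theta}
g(D_ZB,A)=(\nabla_A\beta)(z)+\dot\beta(A)=\tfrac12g(W,z)+Z^NF.
\end{equation}
Now take $Z=[\bA,\bB]$, and note that $h(A)=\bA^MG$ and $\bB E=-\frac12g(W,A)$. By (\ref{Dids}) and (\ref{theta}),
\begin{align*}
\kappa&=g(D_{\bA}D_{\bB}B-D_{\bB}D_{\bA}B-D_ZB,A)\\
&=\big(\bA\bA^MG-\gamma(e,h)\big)+\big(\bB\bB E-\tfrac14|W|_g^2\big)-\big(\tfrac12|W|_g^2+Z^NF\big).
\end{align*}
It remains to compute $Z^NF$. Summing over the coordinates $p$ of $T^*M$, we have
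\[
Z^N=[\bA^N,\bB^N]+\sum_p\bA^pH^N_{\partial_pG}-\sum_p\bB^pH^N_{\partial_pF}.
\]
Since $H^N_fF=-\bA^Nf$ for all $f$, and $\bA^NF=0$, this gives
\begin{align*}
Z^NF&=-\bA^N\bA^NG-\sum_p\bA^p\bA^N\partial_pG+\Cub(F,F,F)\\
&=-\bA^N\bA G+h(\bA^N\partial_\alpha E)+\Cub(F,F,F).\qedhere
\end{align*}
\end{proof}

Let $\mu$ be the Liouville measure multiplied by $(2\pi)^{-(m+n)/2}\exp(-E-G)$. For a vector field $Z$ that preserves the Liouville measure,
\begin{equation}\label{ibp}
\int Zf\,d\mu=\int f\,Z(E+G)\,d\mu.
\end{equation}
Here and below, all functions and vector fields are polynomial in $(\alpha,\beta)$. We identify polynomials with tensors on $M\times N$, and their norms are the norms of these tensors with respect to $g_0$. A norm without subscript is the $L^2$-norm.

Put $S=\{E,F\}_M$ and $S'=\{G,F\}_N$. Then
\begin{gather*}
\bB E=-S+e(B),\qquad\bB G=h(B),\qquad\bA E=\bA^NE=e(A),\\
\bA^MG=h(A),\qquad\bA^NG=-S'.
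\end{gather*}
Integrating (\ref{kappa}) with the help of (\ref{ibp}), we find for $g$ near $g_0$ that
\begin{multline}\label{integrated}
\int\kappa\,d\mu=\int\Big(S^2+S'^2-\tfrac34|W|_g^2-\Cub(F,F,F)\Big)d\mu\\
+O\Big(\big(\norm{e}+\norm{h}\big)\big(\norm{e}+\norm{h}+\norm{S}+\norm{S'}\big)\Big).
\end{multline}

\section{The normal form and the model metrics}\label{secnormal}

Let $\Pi_M$ and $\Pi_N$ denote averaging over $(M,g_M)$ and $(N,g_N)$. Given a cometric $\gamma$, let $g_1^{-1}$ be the $N$-average of its $M$-block, and let $g_2^{-1}$ be the $M$-average of its $N$-block. Let $a$ be the $L^2$-projection of its mixed block to $\kk_M\otimes\kk_N$. This defines the decomposition (\ref{normalform}). Divergences are taken with respect to $g_0$. We use the following variant of Ebin's slice \cite{Eb}.

\begin{proposition}[Normal form]\label{slice}
Every metric $g$ near $g_0$ has a pullback whose cometric $\gamma$ satisfies:
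\begin{enumerate}[i.]
\item The volume densities of $g_1$ and $g_2$ are constant multiples of those of $g_M$ and $g_N$.
\item The vector fields $\div g_1^{-1}$ and $\div g_2^{-1}$ are gradients, and $\div r=0$.
\end{enumerate}
It can be chosen such that, for each $l\geq3$, we have $\norm{\gamma-g_0^{-1}}_{C^l}\leq C_l\norm{g-g_0}_{C^{l+3}}$ whenever the right hand side is small enough.
\end{proposition}

\begin{proof}
Let $\mathcal{V}$ be the space of vector fields $\xi=(\xi_1,\xi_2)$ on $M\times N$ for which $\Pi_N\xi_1$ and $\Pi_M\xi_2$ are divergence free. Its orthogonal complement consists of the gradients of the functions $f_1(x)+f_2(y)$. Let $\mathcal{P}$ be the orthogonal projection to $\mathcal{V}$.

The $a$-term in (\ref{normalform}) is divergence free, and the two components of $\div r$ have zero average over $N$ and $M$, respectively. So the second condition is equivalent to $\mathcal{P}\div\gamma=0$. Note that $\mathcal{P}\div\gamma$ is always orthogonal to the space $\kk_M\oplus\kk_N\subset\mathcal{V}$ of Killing fields of $g_0$. The first condition says that $\log\det(g_M^{-1}g_1)$ and $\log\det(g_N^{-1}g_2)$ vanish modulo constants.

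We impose these equations on $(\exp\xi)^*g$, with $\xi$ orthogonal to the Killing fields. Up to nonzero constant factors, their linearization in $\xi$ at $(g,\xi)=(g_0,0)$ is
\[
\xi\mapsto\big(\mathcal{P}\div\Lie_\xi g_0,\ \div\Pi_N\xi_1,\ \div\Pi_M\xi_2\big).
\]
On fields with $\Pi_N\xi_1=0$ and $\Pi_M\xi_2=0$, this is the elliptic, self-adjoint and injective operator $\xi\mapsto\div\Lie_\xi g_0$. On fields pulled back from a factor, the divergence determines the gradient part. On the divergence free part, the first component is then the Stokes operator, which is invertible orthogonally to the Killing fields. Hence the linearization is an isomorphism between the corresponding H\"older spaces.

The equations define a $C^1$-map of $(g,\xi)\in C^{l+3}\times C^{l+1,1/2}$, so the implicit function theorem applies. By its uniqueness statement, the solutions for different $l$ agree near $g_0$.
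\end{proof}

From now on $\gamma$ is in normal form. We call $\bar\gamma=\gamma-r$ the \emph{model} and mark its quantities by a bar. Thus
\begin{equation}
E=\oE+u,\qquad F=\oF+\psi,\qquad G=\oG+v,
\end{equation}
where $u,\psi,v$ are the blocks of $r$. They satisfy $\Pi_Nu=0$, $\Pi_Mv=0$ and $\psi\perp\kk_M\otimes\kk_N$.

We write $k_i=\alpha(K_i)$, $k^j=\alpha(K^j)$, $l_j=\beta(L_j)$ and $l^i=\beta(L^i)$, so that $\oF=\sum k_il^i=\sum k^jl_j$. A tilde denotes the cotangent lift, for instance $\tilde K_i=H^M_{k_i}$. It acts on polynomials as the Lie derivative. With the geodesic vector fields $X=H^M_{\oE}$ and $Y=H^N_{\oG}$ of $g_1$ and $g_2$, we have
\begin{equation}
\oA=X+\sum_ik_i\tilde L^i,\qquad\oB=Y+\sum_jl_j\tilde K^j.
\end{equation}
Define
\begin{align}
\sigma&=X\oF=-\sum_jl_j\tilde K^j\oE,&\chi&=\sum_{s,t}k_s\,\beta([L^s,L^t])\,K_t,\\
\sigma'&=Y\oF=-\sum_ik_i\tilde L^i\oG,&\chi'&=\sum_{s,t}l_s\,\alpha([K^s,K^t])\,L_t.
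\end{align}
Thus $\oB\oE=-\sigma$ and $\oA\oG=-\sigma'$.

\begin{lemma}\label{modellemma}
For the model we have
\begin{align}
[\oA,\oB]&=H^M_\sigma-H^N_{\sigma'}+\sum_{s,t}k_s\beta([L^s,L^t])\tilde K_t-\sum_{s,t}l_s\alpha([K^s,K^t])\tilde L_t,\label{commutator}\\
\bar W&=(\partial_\alpha\sigma+\chi)-(\partial_\beta\sigma'+\chi'),\label{Wbar}\\
\bar\kappa&=\oA^2\oG+\oB^2\oE+XY\oF-\tfrac34|\bar W|^2-\Cub(\oF,\oF,\oF).\label{kappabar}
\end{align}
Moreover, every toral metric has $\kappa=0$.
\end{lemma}

\begin{proof}
The first formula follows from the Leibniz rule and $[H_f,H_{f'}]=H_{\{f,f'\}}$ on each factor. The second is its projection. The third is (\ref{kappa}), because $\bar e=\bar h=0$ and $\oA^N\oA\oG=\oA^2\oG+X\sigma'$. We also note that
\begin{equation}\label{Cmodel}
\Cub(f_1,f_2,\oF)=\sum_i\{f_1,k_i\}_M\{f_2,l^i\}_N.
\end{equation}
These computations apply to any cometric of the form (\ref{toral}). If it is toral, then $\sigma$, $\sigma'$ and all the Lie brackets vanish, and so does every term in (\ref{kappabar}).
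\end{proof}

The brackets in (\ref{defect}) are controlled by $\chi$ and $\chi'$.

\begin{lemma}\label{wedge}
The natural map from $\Lambda^2\kk_M$ to bivector fields on $M$ is injective, and the same holds for $N$. Consequently,
\begin{equation}\label{deltaequiv}
C^{-1}\delta\leq\norm{r}_{H^1}+\norm{\sigma}+\norm{\sigma'}+\norm{\chi}+\norm{\chi'}\leq C\delta.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\sum c_{st}K_s\otimes K_t=0$ with $c$ skew. Let $\nabla$ be the connection of $g_M$, and put $U_{bcd}=\sum c_{st}(\nabla_bK_s)_c(K_t)_d$. This tensor is skew in $b,c$. Differentiating the hypothesis shows that it is symmetric in $c,d$. Hence $U=0$. Now $\nabla^2K_s$ is a contraction of the curvature tensor with $K_s$. So differentiating $U=0$ and using the hypothesis again gives $\sum c_{st}\nabla K_s\otimes\nabla K_t=0$. Altogether, $\sum c_{st}J_s\otimes J_t=0$ for the one-jets $J_s=(K_s,\nabla K_s)$ at any point. A Killing field is determined by its one-jet, so the $J_s$ are linearly independent, and $c=0$.

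The tensor corresponding to $\chi$ is $\sum K_s\otimes K_t\otimes[L^s,L^t]$. Thus $\norm{\chi}$ is comparable to $\sum\norm{[L^s,L^t]}$. Likewise $\norm{\sigma}$ is comparable to $\sum\norm{\Lie_{K^j}g_1}$, since the $L_j$ are linearly independent. The primed quantities are treated in the same way.
\end{proof}

\section{The total mixed curvature}\label{sectotal}

In this section and the next one, we consider a sequence of metrics converging to $g_0$ in $C^\infty$. We put them in normal form and omit the index of the sequence. The symbols $O$ and $o$ refer to this sequence. By Proposition \ref{slice}, $\gamma\to g_0^{-1}$ in $C^l$ for each $l$. In particular $a\to0$ and $\delta\to0$. We write $X_0$, $Y_0$, $E_0$ and $\mu_0$ for the quantities belonging to $g_0$.

The functions $S$, $S'$ and $W$ are bilinear in the cometric and its first derivatives. So, with errors measured in $L^2$,
\begin{gather}
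S=\sigma+X_0\psi+o(\delta),\qquad S'=\sigma'+Y_0\psi+o(\delta),\label{Sexp}\\
W=(\partial_\alpha S+\chi)-(\partial_\beta S'+\chi')+O\big(\norm{u}_{H^1}+\norm{v}_{H^1}\big)+o(\delta).\label{Wexp}
\end{gather}
For (\ref{Wexp}) we used (\ref{Wbar}), and the fact that the linearization of $[\bA,\bB]$ at $g_0$ in the direction $\psi$ is $H^M_{X_0\psi}-H^N_{Y_0\psi}$. In particular, $S$, $S'$ and $W$ are $O(\delta)$ in $L^2$.

\begin{proposition}\label{total}
We have
\begin{multline}\label{totaleq}
\int\kappa\,d\mu=\cc+\int\Big(S^2+S'^2-\tfrac34|W|_{g_0}^2\Big)d\mu_0\\
+O\big(\delta\norm{u}_{H^1}+\delta\norm{v}_{H^1}\big)+o(\delta^2).
\end{multline}
In particular, $\int\kappa\,d\mu=\cc+O(\delta^2)$.
\end{proposition}

\begin{proof}
Since $e=d_yu$ and $h=d_xv$, it suffices by (\ref{integrated}) to prove
\[
\int\Cub(F,F,F)\,d\mu=-\cc+o(\delta^2).
\]
We insert $F=\oF+\psi$ and sort the terms by their degree in $\psi$.

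\emph{Degree zero.} By (\ref{Cmodel}),
\begin{equation}\label{Cthree}
\Cub(\oF,\oF,\oF)=\sum_{s,t,p}\alpha([K_t,K_s])\,k_p\;l^t\,\beta([L^p,L^s]).
\end{equation}
This is $O(|a|\delta)$ in every $C^l$-norm. The measure $\bar\mu$ is the product of $dV_{g_1}dV_{g_2}$ with the standard Gaussians of $g_1$ and $g_2$ on the fibres. Hence the integral of (\ref{Cthree}) against $\bar\mu$ equals $-\cc$. Replacing $\bar\mu$ by $\mu$ changes it by $O(|a|\delta^2)$.

\emph{Degree one.} Put $\lambda_{ps}=\beta([L^p,L^s])$, which is $O(\delta)$ pointwise. By (\ref{Cmodel}) and (\ref{ibp}),
\begin{align*}
\int\Cub(\psi,\oF,\oF)\,d\mu&=-\sum_{s,p}\int(\tilde K_s\psi)\,k_p\lambda_{ps}\,d\mu\\
&=\sum_{s,p}\int\psi\,\Big(\alpha([K_s,K_p])-k_p\tilde K_s(E+G)\Big)\lambda_{ps}\,d\mu.
\end{align*}
Here $\tilde K_s(E+G)=o(1)$, because $K_s$ is a Killing field of $g_0$. In the remaining term we may replace $\mu$ by $\mu_0$ at the cost of $o(\delta^2)$. It then vanishes, because $\psi\perp\kk_M\otimes\kk_N$. The term $\Cub(\oF,\psi,\oF)$ is handled by exchanging the factors. Next,
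\[
\Cub(\oF,\oF,\psi)=\oB^M\oA^N\psi+\Cub(\oF,\psi,\oF).
\]
By (\ref{ibp}), the first summand has integral $\int(\oA^N\psi)\big(-\sigma+\oB^M(u+v)\big)d\mu$, which is $O(|a|\delta^2)$.

\emph{Degree at least two.} We use a partition of unity and product coordinates. The only terms containing a second derivative of the coefficients of $\psi$ have the form $\partial_{\alpha_i}f_1\,\partial_{\beta_j}f_2\,\partial_{x^i}\partial_{y^j}\psi$. In these, $f_1$ and $f_2$ carry no derivative in $x$ or $y$. After one integration by parts, all terms are therefore bounded by $C(|a|+\norm{\psi}_{C^1})\norm{\psi}_{H^1}^2=o(\delta^2)$.
\end{proof}

\section{The estimate for the diagonal blocks}\label{secdiag}

We continue with the sequence from Section \ref{sectotal} and assume that $\delta>0$. We call a sequence of tensors \emph{moderate} if it is $O(\delta^{3/4})$ in every $C^l$-norm, and \emph{negligible} if it is $o(\delta)$ in every $C^l$-norm. We write $f\equiv f'$ if $f-f'$ is negligible. The product of two moderate quantities is negligible.

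By interpolation, a quantity that is $O(\delta)$ in $L^2$ and bounded in every $C^l$ is moderate. This applies to $r$, $\sigma$ and $\sigma'$. By (\ref{commutator}), the coefficients of $[\oA,\oB]$ are then moderate as well.

\begin{proposition}\label{diagonal}
If $\kappa$ is negligible, then $\norm{u}_{H^1}+\norm{v}_{H^1}=o(\delta)$.
\end{proposition}

We first derive the linear equation satisfied by $r$.

\begin{lemma}\label{linearized}
We have $\kappa\equiv\oA^2G+\oB^2E-\oA\oB\psi+XY\oF$.
\end{lemma}

\begin{proof}
By (\ref{kappabar}) and (\ref{Cthree}), $\bar\kappa\equiv\oA^2\oG+\oB^2\oE+XY\oF$. Since $r$ is moderate, $\kappa-\bar\kappa$ agrees, up to a negligible term, with the first variation of $\kappa$ at $\bar\gamma$ in the direction $r$.

For the rest of the proof, $\nabla$, $R$, $A$ and $B$ belong to the model. Let $q=-\bar\gamma^{-1}r\bar\gamma^{-1}$ be the corresponding variation of the metric. By \cite[Thm. 1.174]{Bes}, the first variation of $\kappa$ is
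\begin{equation}\label{firstvar}
(\nabla^2_{A,B}q)(A,B)-\tfrac12(\nabla^2_{A,A}q)(B,B)-\tfrac12(\nabla^2_{B,B}q)(A,A),
\end{equation}
plus terms in which $q$ is contracted with $R(A,B)A$ or $R(A,B)B$. The variations of $A$ and $B$ also contribute terms of the latter kind.

By (\ref{Dids}) for the model, the covariant derivatives of $A$ and $B$ along $\oA$ and $\oB$ are moderate. Since $[\oA,\oB]$ is moderate too, so are $R(A,B)A$ and $R(A,B)B$. Thus the curvature terms are negligible, and we may move $A$ and $B$ inside the derivatives in (\ref{firstvar}). As $q(A,A)=-2u$, $q(A,B)=-\psi$ and $q(B,B)=-2v$, we obtain $\kappa-\bar\kappa\equiv\oA^2v+\oB^2u-\oA\oB\psi$.
\end{proof}

Let $\tr_M$ and $\tr_N$ denote the averages over $\alpha$ and $\beta$ with respect to the standard Gaussians of $g_1$ and $g_2$. By the first condition in Proposition \ref{slice}, the $K_i$ and $L_j$ are divergence free for $g_1$ and $g_2$. Hence
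\begin{equation}\label{traces}
\tr_M\sigma=0,\qquad\tr_N\sigma'=0,
\end{equation}
and, for every polynomial $f$,
\begin{equation}\label{tracecomm}
\tr_N\oA f=\oA\tr_Nf-\tr_N(\sigma'f),\qquad\tr_M\oB f=\oB\tr_Mf-\tr_M(\sigma f).
\end{equation}

Consider tensor fields on $M$ that depend on a parameter $y\in N$. On them we define a connection in the direction of $N$ and its Laplacian,
\begin{equation}\label{twisted}
\nabla=d_y+\sum_j\omega_jT_j,\qquad\Lap=-\nabla^*\nabla,
\end{equation}
where $\omega_j=g_2(L_j,\cdot)$ and $T_j=\Lie_{K^j}$. The adjoint is taken with respect to $g_M$ and $g_2$. For symmetric tensors, regarded as polynomials in $\alpha$, we have $\oB f=\langle\beta,\nabla f\rangle_{g_2}$ and $\Lap=\tr_N\oB^2$.

The operator $\Lap$ is not elliptic on $M\times N$. However, it preserves each eigenspace of the connection Laplacian of $g_M$, and on these spaces it satisfies the following estimates.

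\begin{lemma}\label{twistedlemma}
Let $\omega_j$ be coclosed one-forms on a closed, connected Riemannian manifold, such that the $d\omega_j$ are linearly independent. Let $T_j$ be skew endomorphisms of a Euclidean space $V$ with
\[
|T_j|\leq\Lambda,\qquad|[T_j,T_k]|\leq\delta\Lambda,\qquad1\leq\Lambda\leq\delta^{-1/2}.
\]
Define $\nabla$ and $\Lap$ on $V$-valued functions by (\ref{twisted}). Let $\Pi$ be the average, and put $P=\Lap-\Pi$. If $\delta$ is small enough, then:
\begin{enumerate}[i.]
\item $P$ is invertible, and $\norm{P^{-1}f}_{H^{l+2}}\leq C_l\Lambda^{c_l}\norm{f}_{H^l}$ for all $l\geq0$.
\item If $f_1\in V$ satisfies $|f_1|\leq1$ and $\sum_j|T_jf_1|\leq C_0\delta$, then $w=P^{-1}\Lap f_1$ satisfies
\[
\norm{w}_{H^1}\leq C\Lambda^c\big(|\Pi w|+\delta|f_1|^{1/2}\big).
\]
\end{enumerate}
The constants do not depend on $V$, $T_j$, $\Lambda$ or $\delta$. They are uniform under $C^\infty$-small changes of the metric and of the forms $\omega_j$.
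\end{lemma}

The proof is given in Appendix \ref{app}. In our situation the $\omega_j$ are coclosed. They converge to the duals of the Killing fields $L_j$, whose exterior derivatives are linearly independent because $b_1(N)=0$. Let $V_\lambda$ be the $\lambda$-eigenspace of the connection Laplacian of $g_M$ on a given tensor bundle. On $V_\lambda$, the bounds on $T_j$ and $[T_j,T_k]$ hold with $\Lambda=C(1+\lambda)^{1/2}$, by (\ref{defect}).

Set $P=\Lap-\Pi_N$. Let $Q$ be equal to $P^{-1}$ on the eigenspaces with $\Lambda\leq\delta^{-1/2}$, and to zero on the others. By Lemma \ref{twistedlemma}, for every $l$ there is an $l'$ with $\norm{Qf}_{H^l}\leq C\norm{f}_{H^{l'}}$ on $M\times N$. So $Q$ preserves moderate and negligible quantities. If $f$ is bounded in every $C^l$, then its component in the eigenspaces with $\Lambda>\delta^{-1/2}$ is negligible. Hence $PQf\equiv f\equiv QPf$.

Suppose that $\mathcal{D}$ is a differential operator whose coefficients are bounded in every $C^l$, that it commutes with $\Pi_N$, and that $[\mathcal{D},\Lap]$ has moderate coefficients. Then, for moderate $f$,
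\begin{equation}\label{Qcomm}
Q\mathcal{D}f\equiv Q\mathcal{D}PQf\equiv QP\mathcal{D}Qf\equiv\mathcal{D}Qf.
\end{equation}
By (\ref{commutator}) and (\ref{tracecomm}), this applies to $\mathcal{D}=\oA$ and to $\mathcal{D}=\tr_M$. It also applies to the operator $d\div$ of $(M,g_M)$, from symmetric two-tensors to two-forms, which commutes with $\Lap$ exactly.

\begin{proof}[Proof of Proposition \ref{diagonal}]
We show that $u$ and $v$ are, up to $o(\delta)$, the diagonal blocks of an infinitesimal diffeomorphism. The normal form then forces this diffeomorphism to be $o(\delta)$.

\emph{Step 1: Solving for $u$.} Apply $\tr_N$ to Lemma \ref{linearized}. By (\ref{traces}) we have $\tr_NXY\oF=X\tr_N\sigma'=0$. Since $\oA G=\oA v-\sigma'$ is moderate, (\ref{tracecomm}) gives
\begin{equation}\label{traced}
\Lap E\equiv\oA\eta,\qquad\eta:=\tr_N(\oB\psi-\oA v).
\end{equation}
Here $\eta$ is a vector field on $M$ depending on $y$. It is moderate, and $\norm{\eta}=O(\delta)$. Put $\xi=Q\eta$ and $w=Q\Lap\oE$. Both are moderate, as $\Lap\oE=-\tr_N\oB\sigma$. Since $\Pi_Nu=0$, we have $\Lap u=Pu$. Applying $Q$ to (\ref{traced}) and then averaging over $N$, we obtain
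\begin{equation}\label{solved}
u+w\equiv\oA\xi,\qquad\Pi_Nw\equiv X\zeta=-\Lie_\zeta\oE,\qquad\text{where }\zeta:=\Pi_N\xi.
\end{equation}

\emph{Step 2: The average of $w$ is negligible.} By the normal form, $d\div\oE=0$. By (\ref{traces}) and (\ref{tracecomm}), $\tr_M\Lap\oE=-\tr_N\tr_M\oB\sigma\equiv0$. Hence (\ref{Qcomm}) shows that $d\div w$ and $\tr_Mw$ are negligible. Since $\tr_MX\zeta=\div\zeta$, it follows from (\ref{solved}) that
\begin{equation}\label{stokes}
d\div\Lie_\zeta\oE\equiv0,\qquad\div\zeta\equiv0.
\end{equation}
Write $\zeta=\zeta_0+\zeta_1$ with $\zeta_0\in\kk_M$ and $\zeta_1\perp\kk_M$. As $d\div\Lie_{\zeta_0}\oE=\Lie_{\zeta_0}d\div\oE=0$, the relations (\ref{stokes}) also hold for $\zeta_1$.

The Stokes system $\zeta\mapsto(d\div\Lie_\zeta E_0,\div\zeta)$ has injective symbol. Its kernel is $\kk_M$. Indeed, for $\zeta$ in the kernel, $\div\Lie_\zeta E_0$ is a gradient because $b_1(M)=0$, so it is orthogonal to $\zeta$. Therefore
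\[
\norm{\zeta_1}_{H^{l+3}}\leq C_l\big(\norm{d\div\Lie_{\zeta_1}E_0}_{H^l}+\norm{\div\zeta_1}_{H^{l+2}}\big).
\]
This estimate persists with $\oE$ in place of $E_0$, so $\zeta_1$ is negligible.

Next, $Q$ is self-adjoint and $\norm{QK_i}=O(1)$. Thus $\langle\xi,K_i\rangle=\langle\eta,QK_i\rangle=O(\delta)$, that is, $\zeta_0=O(\delta)$. We conclude that $\zeta=O(\delta)$ in every $C^l$, and that
\begin{equation}\label{wavg}
\Pi_Nw\equiv X\zeta\equiv-\Lie_{\zeta_0}(\oE-E_0)\equiv0.
\end{equation}

\emph{Step 3: We have $\norm{w}_{H^1}=o(\delta)$.} Since $T_jE_0=0$, we can write $w=Q\Lap(\oE-E_0)$. Let $f_\lambda$ and $w_\lambda$ be the components of $\oE-E_0$ and of $w$ in $V_\lambda$. By (\ref{defect}), $\sum_j|T_jf_\lambda|\leq C\delta$. The second part of Lemma \ref{twistedlemma} gives
\[
\norm{w}_{H^1}^2\leq C\sum_\lambda(1+\lambda)^c\big(|\Pi_Nw_\lambda|^2+\delta^2|f_\lambda|\big).
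\]
By Weyl's law, this is at most $C\norm{\Pi_Nw}_{H^l}^2+C\delta^2\norm{\oE-E_0}_{H^l}$ for some fixed $l$. By (\ref{wavg}), it is $o(\delta^2)$.

\emph{Step 4: Using the normal form.} Put $\xi_1=\xi-\zeta$. Exchanging the factors in Steps 1--3 gives a vector field $\xi_2$ tangent to $N$ with $\Pi_M\xi_2=0$. This is legitimate because $\oA\oB\psi\equiv\oB\oA\psi$. Let $\Xi=\xi_1+\xi_2$ and $\vartheta=\delta+\norm{\Xi}_{H^2}$. By (\ref{solved}), (\ref{wavg}) and Step 3,
\begin{equation}\label{uv}
\norm{u-X_0\xi_1}_{H^1}+\norm{v-Y_0\xi_2}_{H^1}=o(\vartheta).
\end{equation}
From $P\xi\equiv\eta$ we get $\Lap\xi_1\equiv\eta+\zeta-\Lap\zeta$, where $\Lap\zeta=O(|a|^2\delta)$. The coefficients of $\Lap$ converge to those of the Laplacian $\Lap_N$ of $g_N$. Subtracting averages over $N$, we thus find in $L^2$ that
\begin{equation}\label{lapxi}
\Lap_N\xi_1=\eta-\Pi_N\eta+o(\vartheta).
\end{equation}

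Let $\hat r=r-\Lie_\Xi g_0$, with indices raised by $g_0$. Its diagonal blocks are the differences in (\ref{uv}), and its mixed block is $\hat\psi=\psi-Y_0\xi_1-X_0\xi_2$. Let $\tr_N^0$ be the Gaussian average for $g_N$. By (\ref{uv}) and (\ref{lapxi}), the divergence of $\hat\psi$ along $N$ is, in $L^2$,
\begin{align*}
\tr_N^0Y_0\hat\psi&=\tr_N^0\big(Y_0\psi-X_0Y_0\xi_2\big)-\Lap_N\xi_1\\
&=\eta-\Lap_N\xi_1+o(\vartheta)=\Pi_N\eta+o(\vartheta).
\end{align*}
The left hand side has zero average over $N$, so it is $o(\vartheta)$. The same holds for the divergence along $M$. Together with (\ref{uv}), this gives $\norm{\div\hat r}=o(\vartheta)$. But $\div r=0$, so $\norm{\div\Lie_\Xi g_0}=o(\vartheta)$.

Since $\Xi$ is orthogonal to $\kk_M\oplus\kk_N$, the elliptic estimate yields $\norm{\Xi}_{H^2}=o(\vartheta)$. Hence $\norm{\Xi}_{H^2}=o(\delta)$, and the proposition follows from (\ref{uv}).
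\end{proof}

\section{Cubic inequality, classification and sharpness}\label{secproofs}

\begin{proof}[Proof of Theorem A]
We first prove $\delta^2\leq C\cc$. If this fails, there is a sequence of nonnegatively curved metrics converging to $g_0$ in $C^\infty$ whose $i$-th member satisfies $\delta^2>i\,\cc$. Since $\delta=0$ implies $\cc=0$, we have $\delta>0$ and
\begin{equation}\label{contra}
\cc\leq o(\delta^2).
\end{equation}
By Proposition \ref{total}, $0\leq\int\kappa\,d\mu\leq C\delta^2$. A nonnegative polynomial of bounded degree is controlled by its Gaussian mean, so $\norm{\kappa}_{L^1}\leq C\delta^2$. As $\kappa$ is bounded in every $C^l$, interpolation shows that it is negligible. Proposition \ref{diagonal} now gives
\begin{equation}\label{uvsmall}
\norm{u}_{H^1}+\norm{v}_{H^1}=o(\delta).
\end{equation}
Since $\div r=0$, the divergences of $\psi$ along the two factors satisfy
\begin{equation}\label{divsmall}
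\norm{\div_M\psi}+\norm{\div_N\psi}=o(\delta).
\end{equation}

We now evaluate the integral in (\ref{totaleq}). For fixed $(x,y,\beta)$, write $S=b(\alpha,\alpha)$ with $b$ symmetric. Then $\partial_\alpha S=2b\alpha$, whereas $\chi$ is a skew linear function of $\alpha$. Denote the Gaussian average for $g_M$ by $\tr_M^0$. We have
\[
\tr_M^0S^2=(\tr b)^2+2|b|^2,\qquad\tfrac34\tr_M^0|\partial_\alpha S+\chi|^2=3|b|^2+\tfrac34\tr_M^0|\chi|^2.
\]
By (\ref{Sexp}), (\ref{traces}) and (\ref{divsmall}), $\norm{\tr b}=o(\delta)$. The same computation applies to $S'$ and $\chi'$. Inserting (\ref{Wexp}) and (\ref{uvsmall}) in (\ref{totaleq}), we obtain, for some $c>0$,
\begin{equation}\label{negative}
0\leq\int\kappa\,d\mu\leq\cc-c\big(\norm{S}^2+\norm{S'}^2+\norm{\chi}^2+\norm{\chi'}^2\big)+o(\delta^2).
\end{equation}

It remains to show that the bracket controls $\delta^2$. We first check that the two summands of $S$ in (\ref{Sexp}) are almost orthogonal. By the normal form, $\div\oE=\operatorname{grad}f$ for a function $f$ on $M$. Hence $\div\Lie_{K^j}\oE=\operatorname{grad}(K^jf)$. The function $K^jf$ has mean zero, so
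\[
\norm{K^jf}\leq C\norm{\operatorname{grad}(K^jf)}_{H^{-1}}\leq C\norm{\Lie_{K^j}\oE}\leq C\delta.
\]
The tensor $X_0\psi$ is the symmetrized covariant derivative of $\psi$ along $M$. Two integrations by parts on $M$ therefore give
\[
|\langle\sigma,X_0\psi\rangle_{L^2}|\leq C\sum_j\norm{K^jf}\,\norm{\div_M\psi}=o(\delta^2).
\]
Thus $\norm{S}^2=\norm{\sigma}^2+\norm{X_0\psi}^2+o(\delta^2)$, and likewise for $S'$.

Let $p_M$ and $p_N$ be the orthogonal projections to $\kk_M$ and $\kk_N$, acting on the first and second factor of $\psi$. Korn's inequality on $M$ and on $N$ gives $\norm{\psi-p_M\psi}\leq C\norm{X_0\psi}$ and $\norm{\psi-p_N\psi}\leq C\norm{Y_0\psi}$. Since $p_Mp_N\psi=0$, we can write $\psi=(\psi-p_M\psi)+p_M(\psi-p_N\psi)$, which bounds $\norm{\psi}$. A second application of Korn's inequality yields
\[
\norm{\psi}_{H^1}\leq C\big(\norm{X_0\psi}+\norm{Y_0\psi}\big).
\]
In view of (\ref{deltaequiv}) and (\ref{uvsmall}), the bracket in (\ref{negative}) is at least $c\delta^2$. Hence $\cc\geq c\delta^2$ along the sequence, with a new constant $c>0$. This contradicts (\ref{contra}).

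Finally, by Proposition \ref{total} we have $\int\kappa\,d\mu\leq\cc+C\delta^2$ in a neighborhood of $g_0$. If $\sec_g\geq0$, it follows that
\[
\min\sec_g\int|A\wedge B|_g^2\,d\mu\leq\int\kappa\,d\mu\leq C\cc.
\]
The integral on the left is bounded away from zero, which proves (\ref{mainineq}).
\end{proof}

\begin{proof}[Proof of Theorem B]
If $\kk_M$ or $\kk_N$ is abelian, then $\cc(g)=0$ by (\ref{cubic}). Theorem A gives $\delta(g)=0$.
\end{proof}

\begin{proof}[Proof of Corollary C]
If $g\in\mathcal{U}$ has positive curvature, then $\cc(g)>0$ by Theorem A. So neither Lie algebra is abelian. The second assertion is trivial if $\min\sec_g<0$. Otherwise it follows from (\ref{mainineq}), since $|\cc|\leq C|a|^3$ and, by Proposition \ref{slice}, $|a|\leq C\norm{g-g_0}_{C^6}$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Suppose that $\delta(g)=0$. Using a singular value decomposition of $a$, we write $\gamma$ in the form (\ref{toral}), with fields $K_s$ and $L_s$ of size $O(|a|^{1/2})$. Then
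\[
\gamma=\Big(g_1^{-1}-\sum_sK_s^{\otimes2}\Big)+\Big(g_2^{-1}-\sum_sL_s^{\otimes2}\Big)+\sum_s(K_s+L_s)^{\otimes2}.
\]
For $g$ near $g_0$, the first two terms define a product of positively curved metrics. The fields $K_s+L_s$ are commuting Killing fields of this product. If there are $d$ of them, then $g$ is the quotient of the Riemannian product with $\mathbb{R}^d$ by the diagonal action of $\mathbb{R}^d$. O'Neill's formula gives $\sec_g\geq0$.

One direction of the equivalence is Theorem B. For the other, suppose that both Lie algebras are nonabelian. Then $\mathrm{SU}(2)$ acts isometrically and nontrivially on both factors. Let $g_t$, $t>0$, be the Cheeger deformation of $g_0$ by the diagonal action. It has nonnegative curvature, and it converges smoothly to $g_0$ as $t\to0$ \cite{Ch}. Let $J$ be the momentum map of the action. By O'Neill's formula (see \cite{Zi}), any two covectors $\theta,\theta'$ at a point satisfy
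\[
\mathrm{k}_{g_t}(g_t^{-1}\theta,g_t^{-1}\theta')\geq\mathrm{k}_{g_0}(g_0^{-1}\theta,g_0^{-1}\theta')+c_t\big|[J\theta,J\theta']\big|^2,
\]
where $\mathrm{k}$ is the unnormalized sectional curvature and $c_t>0$. The factors are positively curved, so every flat plane of $g_t$ is spanned by $g_t^{-1}\alpha$ and $g_t^{-1}\beta$, with $\alpha\in T^*M$, $\beta\in T^*N$ and $[J\alpha,J\beta]=0$.

Choose $x\in M$ and $y\in N$ that are not fixed by the actions. Their orbits have dimension at least two, so $J$ has rank at least two on $T^*_xM$ and on $T^*_yN$. The condition $[J\alpha,J\beta]=0$ therefore defines a proper algebraic subset of $\mathbb{RP}^{m-1}\times\mathbb{RP}^{n-1}$. Hence the flat planes at $(x,y)$ form a set of dimension less than $m+n-2$. By Lemma \ref{modellemma}, $g_t$ is not isometric to a toral metric.
\end{proof}

\begin{remark}
The normal form is equivariant under the isometries of the factors, by uniqueness in the implicit function theorem. So Theorem A also restricts the symmetries of nearby metrics when both Lie algebras are nonabelian. Suppose that $g\in\mathcal{U}$ has $\sec_g\geq0$ and is invariant under $\varphi\times\mathrm{id}$, where $\varphi$ is an isometry of $g_M$ whose fixed subalgebra in $\kk_M$ is abelian. Then $a$ lies in the tensor product of this subalgebra with $\kk_N$. Thus $\cc(g)=0$, and $g$ is isometric to a toral metric.
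\end{remark}

\appendix

\section{Proof of Lemma \ref{twistedlemma}}\label{app}

We first show that every $V$-valued function $f$ satisfies
\begin{equation}\label{poincare}
\sum_j\norm{T_jf}\leq C\Lambda\big(\norm{\nabla f}+\delta\norm{f}\big).
\end{equation}
Call the left hand side $\nu$, and put $\tau=\Lambda(\norm{\nabla f}+\delta\norm{f})$. By the bound on the commutators, $\norm{\nabla T_jf}\leq C\tau$. The curvature of $\nabla$ is $\Omega+O(\delta\Lambda)$, where $\Omega=\sum d\omega_j\,T_j$. Hence
\[
\norm{\Omega f}^2\leq\big\langle\nabla f,(d^\nabla)^*(\Omega f)\big\rangle_{L^2}+C\tau\nu\leq C\tau(\nu+\tau).
\]
On the other hand, the functions $\phi_{jk}=\langle T_jf,T_kf\rangle$ satisfy $\norm{d\phi_{jk}}_{L^1}\leq C\tau\nu$. The matrix $(\Pi\phi_{jk})$ is positive semidefinite, and the Gram matrix of the $d\omega_j$ is positive definite. By the Poincar\'e inequality in $L^1$,
\[
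\norm{\Omega f}^2=\sum_{j,k}\int\langle d\omega_j,d\omega_k\rangle\phi_{jk}\geq c\nu^2-C\tau\nu.
\]
These two estimates give $\nu\leq C\tau$, which is (\ref{poincare}).

It follows that $\norm{df}\leq C\tau$. Since $\delta\Lambda\leq\delta^{1/2}$ is small, the Poincar\'e inequality yields
\[
\norm{f}^2\leq C\Lambda^2\big(\norm{\nabla f}^2+\norm{\Pi f}^2\big)=-C\Lambda^2\langle Pf,f\rangle_{L^2}.
\]
So the self-adjoint elliptic operator $P$ is invertible, with $\norm{P^{-1}}\leq C\Lambda^2$ on $L^2$. It differs from the scalar Laplacian by terms of lower order with coefficients $O(\Lambda^2)$. The first assertion now follows from elliptic regularity.

For the second assertion, we let the exponent $c$ change from line to line. Since the $\omega_j$ are coclosed, every constant $f_0\in V$ satisfies
\begin{equation}\label{const}
\Lap f_0=\sum_{j,k}\langle\omega_j,\omega_k\rangle T_jT_kf_0.
\end{equation}
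Hence $\norm{w}_{H^2}\leq C\Lambda^c\min\{\delta,|f_1|\}$. The function $f=f_1-w$ therefore satisfies
\[
\Lap f=-\Pi w,\qquad\norm{f}_{H^1}\leq C\Lambda^c|f_1|,\qquad\norm{T_kf}\leq C\Lambda^c\delta.
\]
Put $\Theta=\sum_{j,k}\norm{T_jT_kf}$. The commutator $[\Lap,T_k]$ is a first order operator with coefficients $O(\delta\Lambda^2)$. Thus
\begin{align*}
\norm{\nabla T_kf}^2&=\langle\Lap f,T_k^2f\rangle_{L^2}-\langle[\Lap,T_k]f,T_kf\rangle_{L^2}\\
&\leq C|\Pi w|\,\Theta+C\Lambda^c\delta^2|f_1|.
\end{align*}
Applying (\ref{poincare}) to $T_kf$ and using $|f_1|\leq1$, we get $\Theta^2\leq C\Lambda^c(|\Pi w|\Theta+\delta^2|f_1|)$. Consequently
\[
\Theta\leq C\Lambda^c\big(|\Pi w|+\delta|f_1|^{1/2}\big).
\]
Finally, $w-\Pi w=\Pi f-f$, so that $P(w-\Pi w)=\Pi w+\Lap\Pi f$. By (\ref{const}), $\norm{\Lap\Pi f}\leq C\Theta$. The first assertion now gives the desired bound on $\norm{w}_{H^1}$.\qed

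\end{document}
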